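\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\begin{center}
\LARGE\textsf{Additive Bases and the Permanent Conjecture\\ in Dimension Three}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the permanent conjecture of Alon, Linial and Meshulam for $3\times3$ matrices over every field of characteristic $p$. It follows that any $p$ bases of $\FF_p^3$ form an additive basis, for every prime $p$. By duality, both statements hold in every dimension $n$ when the vectors have at most $n+3$ distinct directions.
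\end{abstract}

\section{Introduction}

A list of vectors in $\FF_p^n$ is an \emph{additive basis} if every vector is the sum of a sublist. In their work on nowhere-zero flows, Jaeger, Linial, Payan and Tarsi \cite{JLPT} conjectured that the union of $c(p)$ linear bases is always an additive basis, with $c(p)$ independent of $n$. Alon, Linial and Meshulam \cite{ALM} showed that $O_p(\log n)$ bases suffice, and further partial results can be found in \cite{EVLT}, \cite{NPT}. The conjecture was recently proved, by Yu \cite{Yu} for $p=3$ and by Keevash \cite{Ke} and Zhou \cite{Zh} in general.

\begin{theorem}[Keevash, Zhou]
The union of any $2(p-1)$ bases of $\FF_p^n$ is an additive basis.
\end{theorem}

The strong form of the conjecture asks for $c(p)=p$, and it is open. It would follow from a statement about permanents. For a matrix $M$, let $M^{[m]}$ be the matrix in which each row of $M$ is repeated $m$ times. We say that a matrix has \emph{full permanent rank} if some square submatrix using all of its rows has nonzero permanent. The following is Conjecture 4.3 of \cite{ALM}, in the form given in \cite{Yu}.

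\begin{conjecture}\label{conj}
Let $A_1,\ldots,A_p$ be invertible $n\times n$ matrices over a field of characteristic $p$. Then $(A_1|\cdots|A_p)^{[p-1]}$ has full permanent rank.
\end{conjecture}

In this article we settle the three-dimensional case, with no restriction on the prime, the field or the matrices (Corollary \ref{cor:alm}).

\begin{theorem}
Conjecture \ref{conj} holds for $n\le3$. It holds for every $n$ if the columns of $A_1,\ldots,A_p$ lie on at most $n+3$ lines through the origin. In both cases, over $\FF_p$, these columns form an additive basis.
\end{theorem}

We know of no earlier proof of the case $n=3$. We do not prove the conjecture for arbitrary matrices with $n\ge4$.

The closest work in method is the proof of the weighted permanent conjecture in characteristic zero by Wu and Yang \cite{WY} and, independently, by Davis (see the account in \cite{WY}). There a coefficient of a product of linear forms is read as a functional on the de Rham cohomology of a hyperplane arrangement, and poles are reduced in the manner of \cite{ESV}. This reduction divides by integers that may vanish modulo $p$. We use the Cartier operator instead, following Hara \cite{Ha}. Hara's method needs a vanishing theorem, which usually comes from a lifting modulo $p^2$, see \cite{DI}. A line arrangement in characteristic $p$ need not have such a lifting. We show that only few of the lines can contribute to the obstruction. For $p\ge7$ these lines can be contracted to klt singularities, and a theorem of Kawakami \cite{Kw} applies. For $p\le5$ they are excluded by counting.

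Section 2 restates the conjecture in terms of products of linear forms and gives the duality. In Section 3 we reduce the case $n=3$ to the vanishing of one space of twisted logarithmic 1-forms. This vanishing is proved in Section 4. The main theorem and its consequences are in Section 5.

\section{Products of linear forms}

Let $k$ be a field of characteristic $p$. We identify a vector in $k^n$ with the linear form in $x_1,\ldots,x_n$ having its entries as coefficients. For a homogeneous polynomial $g$ of degree $n(p-1)$, put
\begin{equation}
\langle g\rangle:=[(x_1\cdots x_n)^{p-1}]\,g,
\end{equation}
where square brackets denote the coefficient of a monomial. Every other monomial of this degree lies in the ideal $(x_1^p,\ldots,x_n^p)$, so $\langle g\rangle=0$ if and only if $g$ lies in this ideal. The ideal is generated by the $p$-th powers of all linear forms. Hence the condition $\langle g\rangle\ne0$ does not depend on the choice of coordinates.

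\begin{definition}
A \emph{$p$-list} in $k^n$ is a list of $pn$ vectors that can be partitioned into $p$ bases. A basis contained in a $p$-list is \emph{removable} if the product $g$ of the other $(p-1)n$ members of the list satisfies $\langle g\rangle\ne0$.
\end{definition}

A removable basis need not be one of the $p$ given bases. Removability is not affected by rescaling the vectors or by extending the field.

Let $M$ be an $n\times N$ matrix with columns $v_1,\ldots,v_N$. Let $r=(r_1,\ldots,r_n)$ and $a=(a_1,\ldots,a_N)$ be vectors of nonnegative integers with the same sum. Write $M[r,a]$ for the square matrix in which row $s$ is taken $r_s$ times and column $i$ is taken $a_i$ times. With $r!=\prod r_s!$ and $a!=\prod a_i!$, expanding the products gives
\begin{equation}\label{per}
\per M[r,a]=r!\,[x^r]\prod_i v_i^{a_i}
=a!\,[t^a]\prod_s\Big(\sum_i M_{si}t_i\Big)^{r_s}.
\end{equation}
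For $B\subset\{1,\ldots,N\}$ we write $1_B$ for its indicator vector.

The next statement is the argument of \cite{ALM}, with multiplicities allowed.

\begin{proposition}\label{prop:cn}
Suppose that the vectors $v_1,\ldots,v_N\in k^n$, taken with multiplicities $b_1,\ldots,b_N$, form a $p$-list with a removable basis.
\begin{description}
\item{\textbf{i)}} If $A$ is the matrix whose columns are the $pn$ members of the list, then $A^{[p-1]}$ has full permanent rank.
\item{\textbf{ii)}} If $k=\FF_p$ and $S_i\subset\FF_p$ are sets with $|S_i|=b_i+1$, then
$S_1v_1+\cdots+S_Nv_N=\FF_p^n$.
\end{description}
\end{proposition}

\begin{proof}
Let $B$ be the set of indices of the removable basis, $a=b-1_B$ and $r=(p-1,\ldots,p-1)$. By (\ref{per}),
\[
\per M[r,a]=r!\,\Big\langle\prod_i v_i^{a_i}\Big\rangle\ne0 .
\]
This proves (i). For (ii), fix $w\in\FF_p^n$ and consider
\[
\Phi(t)=\prod_{s=1}^n\Big(1-\Big(\sum_iM_{si}t_i-w_s\Big)^{p-1}\Big).
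\]
Its degree is at most $n(p-1)=\sum a_i$. All $a_i$ are less than $p$, and by (\ref{per}) the coefficient of $t^a$ is $(-1)^n\per M[r,a]/a!\ne0$. Since $|S_i|>a_i$, the Combinatorial Nullstellensatz \cite{Al} gives $t\in\prod S_i$ with $\Phi(t)\ne0$. This means that $\sum t_iv_i=w$.
\end{proof}

\begin{lemma}\label{lem:down}
If every $p$-list in $k^{n+1}$ has a removable basis, then so does every $p$-list in $k^n$.
\end{lemma}

\begin{proof}
Add $p$ copies of $x_{n+1}$ to the list. A basis in the new list consists of one copy of $x_{n+1}$ and a basis in the old list, and $\langle g\,x_{n+1}^{p-1}\rangle=\langle g\rangle$.
\end{proof}

A \emph{direction} of a list is a line through the origin spanned by one of its members.

\begin{proposition}\label{prop:dual}
Let $N>n$. If every $p$-list in $k^{N-n}$ has a removable basis, then so does every $p$-list in $k^n$ with exactly $N$ directions.
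\end{proposition}

\begin{proof}
After rescaling, the list consists of pairwise non-proportional vectors $v_1,\ldots,v_N$ with multiplicities $b_i\ge1$. After renumbering and changing coordinates, these vectors are the columns of a matrix $(I_n|M)$. Let $v_1^*,\ldots,v_N^*$ be the columns of $(-M^t|I_{N-n})$. A set of indices gives a basis among the $v_i$ if and only if its complement gives a basis among the $v_i^*$.

Each of the $p$ given bases uses a direction at most once. Taking complements, we see that the $v_i^*$ with multiplicities $p-b_i$ form a $p$-list in $k^{N-n}$. Choose a removable basis for it, and let $B$ be the complement of its set of indices. Then $B$ gives a basis among the $v_i$. With $a=b-1_B$, the exponent of $v_i^*$ after the removal is $p-1-a_i$. So $0\le a_i\le p-1$ and $\langle\prod(v_i^*)^{p-1-a_i}\rangle\ne0$.

Put $r=(p-1-a_1,\ldots,p-1-a_n)$ and $c=(a_{n+1},\ldots,a_N)$. The two equalities in (\ref{per}) give
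\begin{equation}
\Big\langle\prod_i v_i^{a_i}\Big\rangle=\frac{\per M[r,c]}{r!},\qquad
\Big\langle\prod_i (v_i^*)^{p-1-a_i}\Big\rangle=\pm\frac{\per M[r,c]}{c!}.
\end{equation}
The second number is nonzero, hence so is the first, and $B$ is removable.
\end{proof}

\section{Logarithmic forms and the Cartier operator}

In this section and the next, $k$ is algebraically closed and we fix a $p$-list in $k^3$. We write it as pairwise non-proportional linear forms $v_1,\ldots,v_N$ with multiplicities $b_i\ge1$. We choose the numbering and the coordinates so that $v_1=z$, $v_2=x$, $v_3=y$.

Let $L_i\subset\PP^2$ be the line $v_i=0$. A \emph{multiple point} is a point on at least two of these lines. For a multiple point $P$ put $b_P:=\sum_{L_i\ni P}b_i$. A basis contains $v_i$ at most once, and it contains at most two forms vanishing at $P$. Therefore
\begin{equation}\label{weights}
\sum_i b_i=3p,\qquad b_i\le p,\qquad b_P\le2p.
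\end{equation}

\begin{definition}
A multiple point $P$ is \emph{heavy} if $b_P>p$.
\end{definition}

Let $\pi:Y\to\PP^2$ be the blow-up of all multiple points. Denote by $E_P$ the exceptional curves and by $C_i$ the strict transforms of the lines. Define
\begin{equation}
D:=\sum_iC_i+\sum_PE_P,\qquad R:=\sum_{P\text{ heavy}}E_P,\qquad T:=\pi^*(L_1+L_2+L_3).
\end{equation}
The divisor $D$ has simple normal crossings and its components are rational. Its nodes are the points $Q_{i,P}:=C_i\cap E_P$ with $P\in L_i$. The line bundle of interest is
\begin{equation}
\cM:=\cO_Y(R-T).
\end{equation}

For three independent forms $v_i,v_j,v_l$ put
\begin{equation}\label{omega}
\omega_{ijl}:=\dlog\frac{v_j}{v_i}\wedge\dlog\frac{v_l}{v_i}
=\pm\det(v_i,v_j,v_l)\,\frac{dx\wedge dy}{v_iv_jv_l},
\end{equation}
where the last expression is written in the chart $z=1$. The following facts are familiar in characteristic zero, see \cite{ESV}. We check that they hold over $k$.

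\begin{lemma}\label{lem:log}
\textbf{i)} $H^2(Y,\cO_Y)=0$ and $H^1(Y,\Omega^1_Y(\log D))=0$.\\
\textbf{ii)} The forms $\omega_{ijl}$ span $H^0(Y,\Omega^2_Y(\log D))$.
\end{lemma}

\begin{proof}
The surface $Y$ is rational, so $H^2(Y,\cO_Y)=0$ and $H^0(Y,\Omega_Y^2)=0$. Consider the residue sequence
\[
0\to\Omega^1_Y\to\Omega^1_Y(\log D)\to\bigoplus_{C\subset D}\cO_C\to0 .
\]
The connecting map sends $1\in H^0(\cO_C)$ to the class of $C$ in $H^1(Y,\Omega_Y^1)$, up to sign. This space is spanned by the classes of $\pi^*L_1$ and of the $E_P$, so the connecting map is onto. Since $H^1(\cO_C)=0$, part (i) follows.

Let $\omega$ be a logarithmic 2-form. Its residue along a component of $D$ is a 1-form with at most simple poles, located at the nodes. At a node, the two iterated residues agree up to sign.

Take a multiple point $P\notin L_1$. The logarithmic 1-forms on $E_P$ are spanned by the restrictions of $\dlog(v_j/v_i)$ with $L_i\cap L_j=P$. Up to sign, this restriction is the residue of $\omega_{1ij}$ along $E_P$. If $P'\notin L_1$ is another multiple point, then one of $v_i/v_1$, $v_j/v_1$ is a unit at $P'$. Its logarithmic differential restricts to zero on $E_{P'}$, so $\omega_{1ij}$ has no residue along $E_{P'}$. Subtracting a combination of the $\omega_{1ij}$, we may thus assume that $\omega$ has no residue along any $E_P$ with $P\notin L_1$.

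A 1-form on $\PP^1$ with at most one simple pole is zero. We apply this first to the residues along $C_j$ for $j\ne1$, then to those along $E_P$ for $P\in L_1$, and finally to the residue along $C_1$. Hence $\omega$ is regular, and so it is zero.
\end{proof}

Let $\mathbf C$ denote the Cartier operator on closed rational forms. We use it in the following form.

\begin{lemma}\label{lem:cartier}
Let $A$ be a divisor supported on $D$. Then $\Omega_Y^\bullet(\log D)(A)$ is a subcomplex of the complex of rational forms, and $\mathbf C$ induces isomorphisms of sheaves of abelian groups
\[
\cH^i\big(\Omega^\bullet_Y(\log D)(A)\big)\cong\Omega^i_Y(\log D)(\lfloor A/p\rfloor).
\]
\end{lemma}

\begin{proof}
For $A=0$ this is the logarithmic Cartier isomorphism, Theorem 7.2 in \cite{Ka}. For $0\le A\le(p-1)D$, the inclusion of $\Omega^\bullet_Y(\log D)$ into $\Omega^\bullet_Y(\log D)(A)$ is a quasi-isomorphism by Lemma 3.3 in \cite{Ha}. The general case reduces locally to this one on multiplying by a $p$-th power, since $\mathbf C(u^p\omega)=u\,\mathbf C(\omega)$.
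\end{proof}

\begin{proposition}\label{prop:crit}
If $H^0(Y,\Omega^1_Y(\log D)\otimes\cM)=0$, then the list has a removable basis.
\end{proposition}

\begin{proof}
Put $f=\prod v_i^{b_i}$ and $F=f/(xyz)^p$. This is a rational function on $Y$ with divisor $W-pT$, where $W=\sum b_iC_i+\sum b_PE_P$. Consider the complex
\[
\cK^\bullet:=\Omega_Y^\bullet(\log D)(pT-W)=F\cdot\Omega^\bullet_Y(\log D).
\]
Let $\cZ^i$, $\cB^i$ and $\cH^i$ be its sheaves of cycles, boundaries and cohomology. By (\ref{weights}) we have $\lceil W/p\rceil=D+R$. Lemma \ref{lem:cartier} gives
\begin{equation}\label{coh}
\cH^1\cong\Omega^1_Y(\log D)(T-R-D),\qquad \cH^2\cong\Omega^2_Y(T-R).
\end{equation}
The dual of $\Omega^1_Y(\log D)$ is $\Omega^1_Y(\log D)(-K_Y-D)$. By Serre duality, $H^2(Y,\cH^1)$ is dual to $H^0(Y,\Omega^1_Y(\log D)\otimes\cM)$, so it is zero.

Now we use the exact sequences
\begin{gather*}
0\to\cZ^0\to\cK^0\to\cB^1\to0,\qquad 0\to\cB^1\to\cZ^1\to\cH^1\to0,\\
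0\to\cZ^1\to\cK^1\to\cB^2\to0,\qquad 0\to\cB^2\to\cK^2\to\cH^2\to0.
\end{gather*}
As a sheaf, $\cK^i$ is isomorphic to $\Omega^i_Y(\log D)$. So $H^2(\cK^0)=0$ and $H^1(\cK^1)=0$ by Lemma \ref{lem:log}. Since $\dim Y=2$, the first sequence gives $H^2(\cB^1)=0$. The second then gives $H^2(\cZ^1)=0$, and the third gives $H^1(\cB^2)=0$. By the fourth, the map
\begin{equation}\label{onto}
\mathbf C:\;F\cdot H^0(Y,\Omega^2_Y(\log D))\longrightarrow H^0(Y,\Omega^2_Y(T-R))
\end{equation}
is onto.

The divisor of $\omega_{123}=dx\wedge dy/(xy)$ is $\sum_PE_P-T\ge R-T$. Hence the target of (\ref{onto}) is nonzero. By Lemma \ref{lem:log}, there is a basis $v_i,v_j,v_l$ with $\mathbf C(F\omega_{ijl})\ne0$. Put $g=f/(v_iv_jv_l)$. By (\ref{omega}), the form $F\omega_{ijl}$ is a constant multiple of
\[
\frac{g(x,y,1)}{(xy)^{p-1}}\,\frac{dx}{x}\wedge\frac{dy}{y}.
\]
A monomial $x^ay^c$ of $g(x,y,1)$ contributes an exact form unless $a\equiv c\equiv-1\pmod p$. As $a+c\le3p-3$, this leaves only $a=c=p-1$. Therefore $\langle g\rangle\ne0$.
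\end{proof}

\section{A vanishing theorem}

We now show that the hypothesis of Proposition \ref{prop:crit} always holds. Throughout this section we assume, for a contradiction, that
\[
0\ne\eta\in H^0(Y,\Omega^1_Y(\log D)\otimes\cM).
\]
Let $h_i$ be the number of heavy points on $L_i$. Then
\begin{equation}\label{deg}
\deg\cM|_{C_i}=h_i-3,\qquad \deg\cM|_{E_P}=-1\quad\text{for heavy }P.
\end{equation}
The residue of $\eta$ along a component $C$ of $D$ is a section of $\cM|_C$. In particular, $\eta$ has no residue along $E_P$ when $P$ is heavy. Denote by $\rho_i$ its residue along $C_i$.

\begin{definition}
The line $L_i$ is \emph{active} if $\rho_i\ne0$. A pair $(L_i,P)$, with $P$ a heavy point of $L_i$, is \emph{marked} if $\rho_i(Q_{i,P})\ne0$.
\end{definition}

The line in a marked pair is clearly active.

\begin{lemma}\label{lem:active}
\textbf{i)} There is an active line.\\
\textbf{ii)} Every active line belongs to at least three marked pairs.\\
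\textbf{iii)} A point that belongs to a marked pair belongs to at least three of them.\\
\textbf{iv)} If $L_i$ is active, then $b_i\ge2$.
\end{lemma}

\begin{proof}
If no line is active, then $\eta$ is a regular section of $\Omega^1_{\PP^2}(-3)$ outside finitely many points. It extends to $\PP^2$, where this bundle has no nonzero sections. This proves (i).

By (\ref{deg}), a nonzero $\rho_i$ has exactly $h_i-3$ zeros, counted with multiplicity. So it is nonzero at three or more of the $h_i$ nodes over heavy points. This proves (ii).

Let $P$ be heavy. Since $\eta$ has no residue along $E_P$, it restricts to a rational section of $\Omega^1_{E_P}\otimes\cM|_{E_P}$. This section has at most simple poles, all at the nodes, and its residue at $Q_{i,P}$ is $\rho_i(Q_{i,P})$. Its poles thus correspond to the marked pairs containing $P$. The line bundle has degree $-3$, so a nonzero section of this kind has at least three poles. This proves (iii).

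Finally, let $P_1,P_2,P_3$ be heavy points on an active line $L_i$. Any other line passes through at most one of them, hence
\[
3(p+1-b_i)\le\sum_{s=1}^3(b_{P_s}-b_i)\le 3p-b_i .
\]
This gives $2b_i\ge3$, and (iv) follows.
\end{proof}

This is already enough for the small primes.

\begin{proposition}\label{prop:small}
The form $\eta$ does not exist if $p\le5$.
\end{proposition}

\begin{proof}
Take any active line and three points forming marked pairs with it. Through each of these points pass two further active lines, and these six lines are distinct. So there are at least seven active lines, each with $b_i\ge2$. By (\ref{weights}), $14\le3p$. This excludes $p=2$ and $p=3$.

If $p=5$, the total weight is 15, so there are exactly seven active lines. The argument above applies to each of them, and shows that the other six meet it in three points, two lines at each point. Thus exactly three active lines pass through the intersection of any two. The seven forms then realize the Fano plane, which is possible only in characteristic 2.
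\end{proof}

For larger primes we contract the active lines. Let $X$ be the blow-up of $\PP^2$ at the heavy points only, and let $H$ be the pull-back of the class of a line. The surface $Y$ is the blow-up of $X$ at the remaining multiple points, and $\cM$ is the pull-back of $\cO_X(K_X)$. We keep the names $C_i$ and $E_P$ for the curves on $X$. Let $\Gamma\subset X$ be the sum of the $C_i$ over the active lines. By Lemma \ref{lem:active},
\begin{equation}\label{KC}
K_X\cdot C_i=h_i-3\ge0\qquad\text{for }C_i\subset\Gamma .
\end{equation}

We need the contraction theorem for log surfaces in positive characteristic, see \cite{Ta}. It says the following. Let $(S,\Lambda)$ be a projective $\QQ$-factorial klt surface pair, and let $C$ be an irreducible curve with $C^2<0$ and $(K_S+\Lambda)\cdot C<0$. Then there is a birational morphism from $S$ to a normal projective $\QQ$-factorial surface that contracts exactly $C$.

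\begin{lemma}\label{lem:contract}
There is a birational morphism $X\to Z$ that contracts exactly the components of $\Gamma$, where $Z$ is a projective klt surface and $-K_Z$ is big.
\end{lemma}

\begin{proof}
Put $\alpha_i=(1-\varepsilon)b_i/p$ and $\alpha_P=(1-\varepsilon)b_P/p$. Here $\varepsilon>0$ is rational and so small that $\alpha_P>1$ for all heavy $P$. The divisor
\[
\Delta:=\sum_i\alpha_iC_i+\sum_{P\text{ heavy}}(\alpha_P-1)E_P
\]
on $X$ is effective, and $K_X+\Delta$ is the pull-back of $K_{\PP^2}+\sum\alpha_iL_i$. Hence
\begin{equation}\label{fano}
K_X+\Delta\sim_{\QQ}-3\varepsilon H,
\end{equation}
and $-K_X$ is big. The pull-back of $K_X+\Delta$ to $Y$ is $K_Y+\sum\alpha_iC_i+\sum(\alpha_P-1)E_P$, the last sum going over all multiple points. By (\ref{weights}), all these coefficients are less than 1. So $(X,\Delta)$ is klt.

We claim that the intersection matrix of $\Gamma$ is negative definite. Its off-diagonal entries are nonnegative, so its largest eigenvalue has a nonnegative eigenvector. If this eigenvalue were $\ge0$, we would get a nonzero effective nef real divisor $G$ supported on $\Gamma$. Then $K_X\cdot G\ge0$ by (\ref{KC}), and $\Delta\cdot G\ge0$. But (\ref{fano}) gives $(K_X+\Delta)\cdot G=-3\varepsilon H\cdot G<0$. This proves the claim.

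Let $\Theta$ be the $\QQ$-divisor supported on $\Gamma$ with $(K_X+\Theta)\cdot C=0$ for all $C\subset\Gamma$. By negative definiteness, a divisor supported on $\Gamma$ that meets every component nonpositively is effective. Thus (\ref{KC}) gives $\Theta\ge0$. Write $\Delta=\Delta_\Gamma+\Delta'$, where $\Delta_\Gamma$ is the part supported on $\Gamma$. For $C\subset\Gamma$,
\[
(\Delta_\Gamma-\Theta)\cdot C=(K_X+\Delta)\cdot C-\Delta'\cdot C<0 .
\]
Therefore $0\le\Theta\le\Delta$, and $(X,\Theta)$ is klt.

Now we contract the components of $\Gamma$ one at a time. Suppose that we have reached a projective $\QQ$-factorial surface $X'$, with images $\Theta'$ and $\Gamma'\ne0$, such that $K_X+\Theta$ is the pull-back of $K_{X'}+\Theta'$. Then $(X',\Theta')$ is klt, $K_{X'}+\Theta'$ has degree zero on each component of $\Gamma'$, and $\Gamma'$ is negative definite. For small rational $\delta>0$ the pair $(X',\Theta'+\delta\Gamma')$ is still klt. Since $\Gamma'^2<0$, some component $C$ of $\Gamma'$ satisfies
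\[
(K_{X'}+\Theta'+\delta\Gamma')\cdot C=\delta\,\Gamma'\cdot C<0 .
\]
As $C^2<0$, it can be contracted. The pull-back relation persists because $(K_{X'}+\Theta')\cdot C=0$.

We end with a surface $Z$ on which the image of $\Theta$ is zero, so $Z$ is klt. The divisor $-K_Z$ is the push-forward of $-K_X$, so it is big.
\end{proof}

We use the following case of Theorem 1.1 in \cite{Kw}, in which the boundary is empty. Its proof relies on Lacini's work \cite{La} on log del Pezzo surfaces of rank one.

\begin{theorem}[Kawakami]\label{thm:kw}
Let $Z$ be a log canonical projective surface over an algebraically closed field of characteristic $p>5$, with Iitaka dimension $\kappa(Z,K_Z)=-\infty$. Then for every big Weil divisor $G$ on $Z$,
\[
H^0\big(Z,(\Omega^1_Z\otimes\cO_Z(-G))^{**}\big)=0 .
\]
\end{theorem}

Vanishing of this kind, with $G=-K_Z$, is also the input for the quasi-$F$-splitting of log del Pezzo surfaces in \cite{KTTWYY}.

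\begin{theorem}\label{thm:van}
For every prime $p$ and every $p$-list in $k^3$,
\[
H^0(Y,\Omega^1_Y(\log D)\otimes\cM)=0 .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:small} we may assume that $p\ge7$. Let $U\subset X$ be the complement of $\Gamma$ and of the multiple points that are not heavy. The map $Y\to X$ is an isomorphism over $U$. The components of $D$ that meet $U$ are the $C_i$ of inactive lines and the $E_P$ of heavy points, and $\eta$ has no residue along any of them. So $\eta$ is a nonzero regular section of $\Omega^1_U\otimes\cO_U(K_U)$.

The morphism of Lemma \ref{lem:contract} identifies $U$ with a smooth open subset of $Z$ whose complement is finite. Hence $\eta$ extends to a nonzero section of the reflexive sheaf $(\Omega_Z^1\otimes\cO_Z(K_Z))^{**}$. Since $-K_Z$ is big, $\kappa(Z,K_Z)=-\infty$. This contradicts Theorem \ref{thm:kw} with $G=-K_Z$.
\end{proof}

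\section{Additive Bases and Conclusion}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic $p$. A $p$-list in $k^n$ has a removable basis if $n\le3$, or if it has at most $n+3$ directions.
\end{theorem}

\begin{proof}
We may assume that $k$ is algebraically closed. The case $n=3$ follows from Proposition \ref{prop:crit} and Theorem \ref{thm:van}, and Lemma \ref{lem:down} gives $n<3$. A list with $n$ directions consists, after rescaling, of $p$ copies of one basis, and this basis is removable. For $n+1$, $n+2$ or $n+3$ directions we apply Proposition \ref{prop:dual}.
\end{proof}

Proposition \ref{prop:cn}, applied with all multiplicities equal to 1 and all $S_i=\{0,1\}$, gives the result announced in the introduction.

\begin{corollary}\label{cor:alm}
Conjecture \ref{conj} holds if $n\le3$, or if the columns have at most $n+3$ directions. Over $\FF_p$ the columns then form an additive basis. In particular, the union of any $p$ bases of $\FF_p^3$ is an additive basis.
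\end{corollary}

We also obtain the three-dimensional cases of two related conjectures. The first is Yu's version of Conjecture \ref{conj} for fewer matrices, see Conjecture 6.1 in \cite{WY}. The second is DeVos's conjecture on matrix choosability over prime fields; for this notion see \cite{DV}.

\begin{corollary}
\textbf{i)} Let $2\le t\le p$, and let $A_1,\ldots,A_t$ be invertible $3\times3$ matrices over a field of characteristic $p$. Then $(A_1|\cdots|A_t)^{[t-1]}$ has full permanent rank.\\
\textbf{ii)} Let $A$ be an invertible $3\times3$ matrix over $\FF_p$ and let $0\le m\le p-2$. For $s=1,2,3$ let $S_s,S'_s\subset\FF_p$ be sets with $|S_s|=m+2$ and $|S'_s|=p-m$. Then there is $u\in S_1\times S_2\times S_3$ with $Au\in S'_1\times S'_2\times S'_3$.
\end{corollary}

\begin{proof}
For (i), add $p-t$ copies of the standard basis to the columns and apply Theorem \ref{thm:main}. We get a set $J$ of columns and exponents $c_s\le p-t$ with $\langle x^c\prod_{v\in J}v\rangle\ne0$. Put $r_s=p-1-c_s$, so that $t-1\le r_s\le p-1$. By (\ref{per}), the matrix with columns $J$ and with row $s$ repeated $r_s$ times has nonzero permanent. Expanding this permanent along $t-1$ copies of each row, we find the required submatrix.

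For (ii), take the columns of $A$ with multiplicity $m+1$ and the columns of $-I_3$ with multiplicity $p-m-1$. They form a $p$-list. By Theorem \ref{thm:main} and Proposition \ref{prop:cn}, the zero vector has the form $Au-u'$ with $u\in\prod S_s$ and $u'\in\prod S'_s$.
\end{proof}

For $n\ge4$ and more than $n+3$ directions, Conjecture \ref{conj} remains open. The complex $\cK^\bullet$ can still be formed on a resolution of the arrangement in $\PP^{n-1}$, but several cohomology groups may then obstruct the surjectivity of (\ref{onto}). Our treatment of the single group that occurs for $n=3$ depends on the geometry of surfaces, and we have no replacement for Theorem \ref{thm:kw} in higher dimension.

\end{document}
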